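\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tN}{\tilde N}
\newcommand{\bF}{\bar F}

\begin{document}

\title{\bf Multiple Coulomb branches and exact index identities in 3d $\mathcal N=2$ $SU(N)_k$ gauge theories with chiral matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Coulomb moduli space of the 3d $\mathcal N=2$ $SU(N)_k$ gauge theory with $F$ quarks and $\bF\le F$ anti-quarks. For $0<2|k|<F-\bF$, one branch has been reported so far. We show that there are up to $\gcd\big(\frac{F-\bF}{2}+k,\frac{F-\bF}{2}-k\big)$ branches, the first new one occurring for $SU(3)_1$ with six quarks. For every branch and at arbitrary rank, we extract from the superconformal index the tower of monopole operators, with its flavor representations, multiplicities and GNO charges. We prove that the large-charge expansion of the index contains no tower of any other type. We also prove that the electric and magnetic indices agree to all orders, at every rank, whenever $k\neq0$ and $2|k|\ge F-\bF$. This includes the duality proposed by Nii for $2|k|=F-\bF$.
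\end{abstract}

\tableofcontents

\section{Introduction}

Three-dimensional $\mathcal N=2$ gauge theories have classical flat directions for the scalar in the vector multiplet. Most of them are removed by Chern-Simons (CS) terms or by monopole-instantons \cite{AHISS,IS}, and the survivors are parametrized by monopole operators. A Seiberg-like duality has to map all of these operators correctly. For $SU(N)_k$ with $F$ quarks and $\bF$ anti-quarks, dual descriptions were found in \cite{ARSW,PP,AF}, following the $U(N)$ dualities of \cite{GK,BCC}. By parity and charge conjugation we may take $k\ge0$ and $F\ge\bF$.

The Coulomb branch of this theory was analyzed by Nii \cite{Nii20}. For $2k<F-\bF$ he found one branch, which requires $N\ge F-\bF$. Its breaking pattern had appeared in \cite{AF} as the simplest solution of the magnetic $D$-term equations. Nii wrote its coordinate both as a non-abelian monopole of fractional flux and as a GNO monopole dressed with gauginos, and identified the two through their quantum numbers. At $k=0$, a larger family of branches and its duality map were already known \cite{Nii18}, although completeness and the minimal operator on each branch were left to a case-by-case analysis. For $2k=F-\bF$, Ref.~\cite{Nii20} proposed a new dual and compared the first orders of the superconformal indices in three $SU(2)$ examples. Later work matched three-sphere partition functions and added adjoint matter \cite{AmF}, allowed general abelian levels, and compared twisted indices and vacua \cite{NiiGK,CK1,CK2}. We know of no later classification of the $SU(N)_k$ Coulomb branches.

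In this paper we obtain the following results.
\begin{enumerate}
\item The branch of \cite{Nii20} is the last member of a family whose size is controlled by $d=\gcd\big(\frac{F-\bF}2+k,\frac{F-\bF}2-k\big)$. For $k\ne0$ the other members are new. For $k=0$ the family is that of \cite{Nii18}.
\item The index contains the expected operators of each branch with multiplicity one, in a GNO sector that we determine (Proposition \ref{p:tower}). Fractional monopoles occur only on the last branch. The index has no tower of any other type (Proposition \ref{p:complete}). Both statements include $k=0$.
\item For $k>0$ and $2k\ge F-\bF$, the electric and magnetic indices are equal at every rank and to all orders (Propositions \ref{p:min} and \ref{p:marg}).
\end{enumerate}
For $U(N)$ with $2k\le F-\bF$, index identities are available from vortex factorization \cite{HKP,HYY}. At larger levels that method meets singularities at zero and infinity \cite{ANS}, and the comparisons we know are order by order \cite{HKPP,PP}. Our proof does not sum over vortices.

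Several of our tools have precedents. Determinants of abelian integrals have been used for sphere partition functions \cite{KWY,BC}. Limits of the index, and monopole formulas for Hilbert series, were developed in \cite{RW,HHKPS,CMZ}. The relation between poles of an index and flat directions is taken from \cite{GRR}.

Section 2 presents the smallest new example. Section 3 classifies the branches semi-classically. Section 4 derives their operators from the index. Section 5 treats the three dualities, and Section 6 collects the conclusions.

\section{$SU(3)$ gauge group}

Consider $SU(3)_{k=1}$ with $(F,\bF)=(6,0)$. Since $N<F-\bF$, the analysis of \cite{Nii20} gives no Coulomb branch. Let us nevertheless turn on $\sigma=\mathrm{diag}(v,v,-2v)$ with $v>0$. The gauge group breaks to $SU(2)\times U(1)$, all quarks become massive, and
\begin{align}
k_{eff}^{U(1)}=6k-(F-\bF)=0,\qquad k_{eff}^{SU(2)}=k+\tfrac12(F-\bF)=4 .
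\end{align}
The photon is massless. The pure $SU(2)_4$ theory has Witten index $3$ \cite{W}, so supersymmetry is unbroken. The only light chiral field is the monopole $Y$ of GNO charge $(1,1,-2)$. It is charged under $U(1)_Q$ (Table \ref{t:su3}), so no superpotential can be generated and the direction is flat.

The dual is $SU(3)_{-1}$ with six quarks of $U(1)_Q$ charge $1$. Its monopole of GNO charge $(2,-1,-1)$ has the same quantum numbers as $Y$.

For the same breaking pattern in $SU(3)_{1/2}$ with $(F,\bF)=(4,1)$, the coordinate is the square root of the $(1,1,-2)$ monopole \cite{Nii20}. Section 4 will show that no such root exists here.

\begin{table}[ht]
\caption{The $SU(3)_{k=1}$ gauge theory with $(F,\bF)=(6,0)$}\label{t:su3}
\centering
\begin{tabular}{|c||c|c|c|c|}\hline
&$SU(3)_1$&$SU(6)$&$U(1)_Q$&$U(1)_R$\\\hline
$Q$&$\mathbf 3$&$\mathbf 6$&$1$&$0$\\\hline
$Q^3$&$\mathbf 1$&$\mathbf{20}$&$3$&$0$\\
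$Y$&$\mathbf 1$&$\mathbf 1$&$-12$&$6$\\\hline
\end{tabular}
\end{table}

\section{Coulomb branches for $SU(N)_k$}

We exclude the vector-like theory with $k=0$, and define
\begin{align}
\Delta=F-\bF,\qquad A=\tfrac\Delta2+k,\qquad B=\tfrac\Delta2-k,\qquad \kappa(\sigma)=k\sigma+\tfrac\Delta2|\sigma| .
\end{align}
Here $A$ and $B$ are integers with $A>0$ and $A\ge B$. The one-loop vacuum equations are \cite{IS,AF,CK2}
\begin{align}
\sigma Q=0=\tilde Q\sigma,\qquad 2\pi(QQ^\dagger-\tilde Q^\dagger\tilde Q)=\mathrm{diag}\big(\kappa(\sigma_l)-\xi\big),\qquad \mathrm{tr}\,\sigma=0 .
\end{align}
The real number $\xi$ is free, because only the traceless part of the $D$-term must vanish.

A non-zero $\sigma$ has eigenvalues of both signs, and each non-zero eigenvalue obeys $\kappa(\sigma_l)=\xi$. This forces $\xi>0$ and $B>0$. There are then $A'$ eigenvalues $\xi/A$ and $B'$ eigenvalues $-\xi/B$, and tracelessness gives $A'/A=B'/B$. These two blocks carry the pure CS theories $SU(A')_A$ and $SU(B')_{-B}$, which preserve supersymmetry for $A'\le A$ and $B'\le B$ \cite{W}. In the remaining block, $\xi>0$ forces $\tilde Q$ to have full color rank.

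Put $d=\gcd(A,B)$ and $L=\mathrm{lcm}(A,B)$. The solutions are labeled by $j=1,\dots,d$:
\begin{align}\label{e:branches}
\boxed{\;\tau=\frac jd,\qquad A'=A_j:=\tau A,\qquad B'=B_j:=\tau B,\qquad 0\le p:=N-\tau\Delta\le\bF\;}
\end{align}
We call this branch $\mathcal C_j$. On it, $\sigma$ breaks the gauge group to $S\big(U(A_j)\times U(p)\times U(B_j)\big)$, and the middle factor is Higgsed. The light quarks give $p(F+\bF)-p^2$ moduli, and $\xi$ with a dual photon gives one more:
\begin{align}\label{e:dim}
\dim_{\mathbb C}\mathcal C_j=p(F+\bF-p)+1 .
\end{align}
The value $j=0$ describes the ordinary anti-baryonic branch.

No superpotential can lift $\mathcal C_j$. The complexified flavor group acts transitively on mesons of rank $p$, and baryon number moves the last modulus at fixed meson. A flavor-invariant holomorphic function on $\mathcal C_j$ is therefore constant, and a non-zero constant cannot have R-charge $2$.

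The branch of \cite{Nii20} is $\mathcal C_d$. The inequality $p\le \bF$ reads $(d-j)\Delta/d\le F-N$, and $\Delta/d\ge3$ when $k>0$. The new branches thus need $F\ge N+3$. This is why they do not appear in the confining and $USp$-dual examples of \cite{Nii20}. Several branches can coexist: $SU(6)_1$ with $(F,\bF)=(9,3)$ has $\mathcal C_1$ of dimension $28$ and $\mathcal C_2$ of dimension $1$.

To construct coordinates, let $\beta$ be a positive multiple of $L$ and take the GNO charge
\begin{align}
m=\big((\beta/A)^{A_j},\,0^p,\,(-\beta/B)^{B_j}\big),
\end{align}
where exponents denote repetition. Modulo the trace, its electric charge $-\kappa(m_l)$ is the representation $\det^\beta$ of $U(p)$, and dressing by $(\tilde Q^p)^\beta$ cancels it. We have $\sum|m_l|=2\tau\beta$ and $\sum_{l<l'}|m_l-m_{l'}|=2\tau\beta p+\tau^2\beta\Delta$. The standard one-loop charge formulas then give Table \ref{t:gen}, with
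\begin{align}
\delta_j=\tau(\bF-p)+\tfrac12\tau(1-\tau)\Delta .
\end{align}
The next section determines which values of $\beta$ really occur. We will find $\beta\in L\mathbb Z$ for $j<d$, and every positive integer for $j=d$.

\begin{table}[ht]
\caption{The $SU(N)_k$ gauge theory with $(F,\bF)$ and the dressed monopoles on $\mathcal C_j$. The Young diagram $(\beta^p)$ has $p$ rows of length $\beta$.}\label{t:gen}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
&$SU(N)_k$&$SU(F)$&$SU(\bF)$&$U(1)_Q$&$U(1)_{\tilde Q}$&$U(1)_R$\\\hline
$Q$&$\square$&$\square$&$1$&$1$&$0$&$0$\\
$\tilde Q$&$\overline\square$&$1$&$\square$&$0$&$1$&$0$\\\hline
$M=Q\tilde Q$&$1$&$\square$&$\square$&$1$&$1$&$0$\\
$Y_{j,\beta}$&$1$&$1$&$(\beta^p)$&$-\tau\beta F$&$\beta(p-\tau\bF)$&$2\beta\delta_j$\\\hline
\end{tabular}
\end{table}

\section{Superconformal indices for $SU(N)_k$}

\subsection{Determinant formula}

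Let $0<q<1$ be the fugacity for $j_3+R/2$, called $x^2$ in \cite{Nii20}. Let $t_a$ and $u_b$ be the fugacities of $Q_a$ and $\tilde Q_b$, with $0<|t_a|,|u_b|<1$. Write $T=\prod_at_a$, $U=\prod_bu_b$, $(y)_\infty=(y;q)_\infty$ and $[dz]=dz/(2\pi\sqrt{-1}\,z)$. The basic one-loop factor is
\begin{align}\label{e:flip}
\cT(\zeta,m)=\frac{(q^{1+m/2}/\zeta)_\infty}{(q^{m/2}\zeta)_\infty},\qquad \cT(\zeta,-m)=(-q^{1/2}/\zeta)^m\,\cT(\zeta,m).
\end{align}
One color with holonomy $z$ and flux $m$ contributes
\begin{gather}
\mu(z,m)=(-z)^{-\kappa(m)}P^{|m|}\,\phi(z_+)\,\bar\phi(z_-),\qquad z_\pm=q^{|m|/2}z^{\pm1},\label{e:mu}\\
P=\frac{q^{(F+\bF)/4}}{(TU)^{1/2}},\qquad \phi(y)=\frac{\prod_b(qy/u_b)_\infty}{\prod_a(t_ay)_\infty},\qquad \bar\phi(y)=\frac{\prod_a(qy/t_a)_\infty}{\prod_b(u_by)_\infty}.
\end{gather}
The index \cite{Kim,IY}, with the signs of \cite[Eq.~(2.3)]{ANS}, is $I=\sum_{\beta\in\mathbb Z}I_\beta$, where
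\begin{gather}
I_\beta=\frac1{N!}\sum_{m_1+\dots+m_N=0}\ \oint\prod_{l=1}^N[dz_l]\,z_l^\beta\,\mu(z_l,m_l)\ Z_{vec},\\
Z_{vec}=\prod_{l\ne l'}q^{-|m_l-m_{l'}|/4}\big(1-q^{|m_l-m_{l'}|/2}z_l/z_{l'}\big).
\end{gather}
The sum over $\beta$ imposes $\prod z_l=1$. The term $I_\beta$ counts operators whose $U(1)_{\tilde Q}$ charge exceeds their $U(1)_Q$ charge by $N\beta$.

Set $s=q^{m/2}z$ and $\bar s=q^{m/2}/z$. Comparing the factors for each pair of colors gives
\begin{align}\label{e:vdm}
\prod_{l<l'}(s_l-s_{l'})(\bar s_l-\bar s_{l'})=q^{(N-1)\sum_lm_l/2}\,Z_{vec}.
\end{align}
The left side is a product of two Vandermonde determinants. Andr\'eief's identity therefore expresses $I_\beta$ as a constant term:
\begin{gather}
I_\beta=[w^0]\det_{0\le i,i'<N}G_{ii'},\label{e:det}\\
G_{ii'}=\sum_{m\in\mathbb Z}w^mG^{(m)}_{ii'},\qquad G^{(m)}_{ii'}=\oint[dz]\,s^i\bar s^{\,i'}z^\beta\mu(z,m).
\end{gather}
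A product of entries with fluxes $m_1,\dots,m_N$ belongs to the GNO sector with these fluxes. The Taylor coefficients $\phi_l,\bar\phi_l$ are bounded, and in terms of them
\begin{gather}
G^{(m)}_{ii'}=(-1)^{\kappa(m)}P^{|m|}q^{m(i+i')/2}\sum_{l-l'=e}\phi_l\bar\phi_{l'}\,q^{|m|(l+l')/2},\label{e:series}\\
e:=\kappa(m)-\beta-i+i'.
\end{gather}
Since $A\neq0$ and the fluxes sum to zero, the flux sum at fixed $\beta$ converges at a Gaussian rate. An infinite tower of monopoles must therefore have unbounded $\beta$.

\subsection{Monopole operators on $\mathcal C_j$}

Assume $B>0$ and fix a solution of \eqref{e:branches}. The highest weight component of $Y_{j,\beta}$ has fugacity $\mathsf y_j^\beta$, where
\begin{align}\label{e:yj}
\mathsf y_j=q^{\delta_j}(TU)^{-\tau}\,u_1\cdots u_p .
\end{align}
We isolate $\mathcal C_j$ by giving R-charge $2$ to the anti-quarks that do not appear in this component.

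\begin{prop}\label{p:tower}
Put $u_b=qc_b$ for $b>p$, and hold $t_a$, $u_1,\dots,u_p$ and $c_b$ fixed. Let $\beta\ge1$ if $j=d$, and $\beta\ge A$ if $j<d$. Then
\begin{align}\label{e:limit}
\lim_{q\to0}\ \mathsf y_j^{-\beta}I_\beta=\varepsilon\,\prod_{b=1}^p\frac{\prod_{b'>p}(1-u_b/c_{b'})}{\prod_{a}(1-t_au_b)},
\end{align}
where $\varepsilon=1$ if $j=d$ or $L$ divides $\beta$, and $\varepsilon=0$ otherwise. When $\varepsilon=1$, only one GNO sector contributes to the limit. Its fluxes are
\begin{align}\label{e:gno}
\Big\lfloor\frac{\beta+i}A\Big\rfloor\ \ (0\le i<A_j),\qquad 0\ \ (p\text{ times}),\qquad -\Big\lfloor\frac{\beta+i}B\Big\rfloor\ \ (0\le i<B_j).
\end{align}
\end{prop}

The idea is to bound the order in $q$ of each matrix entry by a row weight plus a column weight. We first prove the inequality that supplies these weights.

For real $x,y\in[-A,B]$, put $e=\kappa(m)-\beta-x+y$ and
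\begin{align}
E_m(x,y)=\begin{cases}\frac m2\,(A+x+y+|e|)&m>0,\\ \max(0,-e)&m=0,\\ \frac{|m|}2(B-x-y+|e|)&m<0.\end{cases}
\end{align}
Write $[x]_+=\max(x,0)$. For $K=A,B$ and $0\le x\le K$, define
\begin{align}
\begin{array}{lll}
f_K(x)=\dfrac{x(K+\beta-x)}{2K},\quad&h_K(x)=\dfrac{x(\beta-K+x)}{2K}\quad&\text{if }\beta\ge K,\\[3mm]
f_K(x)=\tfrac12\min(x,\beta),&h_K(x)=\tfrac12[x-K+\beta]_+&\text{if }\beta<K.
\end{array}
\end{align}
These functions are non-negative and vanish at $0$, and $f_K(x)\ge\frac12\min(x,\beta)$. The weights are
\begin{align}
\Pi_{row}(x)&=\tfrac\beta4-f_A([-x]_+)-h_B([x]_+),\nonumber\\
\Pi_{col}(y)&=\tfrac\beta4-h_A([-y]_+)-f_B([y]_+),
\end{align}
and we set $\Pi(x,y)=\Pi_{row}(x)+\Pi_{col}(y)$.

\begin{lem}\label{l:ineq}
We have $E_m\ge\Pi$ for all $m,x,y$. For half-odd integers $x,y$, equality requires one of the following:
\[
m>0,\ \ x,y<0,\ \ e=0;\qquad\quad m<0,\ \ x,y>0,\ \ e=0;\qquad\quad m=0,\ \ e\ge0 .
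\]
Equality does hold if $e=0$ and either $x,y<0\le m$ or $m\le0<x,y$.
\end{lem}

\begin{proof}
Everything is invariant under $(x,y,m,A,B)\to(-y,-x,-m,B,A)$, so three cases suffice.

\emph{(i) $m\ge0$ and $x,y\le0$.} Suppose first that $\beta\ge A$, and put $\theta=(A+x+y)/2A\in[-\frac12,\frac12]$. Then $\Pi=\theta(\beta+x-y)=\theta(Am-e)$. For $m\ge1$ this gives $E_m-\Pi=\frac m2|e|+\theta e\ge0$. For $m=0$ we have $e\le0$ and $E_0-\Pi=(1-\theta)|e|$. If $-A<y<0$, then $|\theta|<\frac12$, and equality holds exactly at $e=0$.

Suppose next that $\beta<A$. Put $X=\frac\beta2+x\le\frac\beta2$ and $Y=A-\frac\beta2+y\ge-\frac\beta2$. Then
\[
\Pi=\tfrac12\max(X,-\tfrac\beta2)+\tfrac12\min(Y,\tfrac\beta2).
\]
For $m=1$ we have $e=Y-X$ and $E_1=\max(X,Y)\ge\Pi$. If $y>-A$, equality holds exactly at $X=Y$. For $m\ge2$, using $|e|\ge e$,
\[
E_m\ge3A-\beta+2y>\tfrac12(A+y)\ge\Pi .
\]
For $m=0$ we have $\Pi\le\frac12[\beta+x]_+\le\frac12E_0$. Equality then needs $E_0=0$, that is, $e\ge0$. At $e=0$ one finds $\Pi=0=E_0$.

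\emph{(ii) $m\ge1$, and $x>0$ or $y>0$.} The function $E_m$ is non-decreasing in $x$ and in $y$. Replacing the positive arguments by $0$ thus does not increase $E_m$, and it does not decrease $\Pi$. The inequality follows from (i). For half-odd integers it is strict: if $y>0$ then $f_B(y)>0$, while if $y<0<x$ then $e$ is not an integer at the point $(0,y)$.

\emph{(iii) $m=0$, and $x,y$ of opposite signs.} If $x\le0\le y$, the lower bound on $f_K$ gives $\Pi\le\frac12[\beta+x-y]_+=\frac12E_0$. If $y\le0\le x$, then $\Pi\le\frac\beta2\le\frac12E_0$. Again equality needs $E_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tower}]
\emph{Step 1: change of basis.} Let $D(s)=\prod_{b\le p}(1-s/u_b)$ and $\bar D(\bar s)=\prod_{b\le p}(1-u_b\bar s)$. In \eqref{e:det}, replace the row monomials $1,s,\dots,s^{N-1}$ by
\[
s^iD(s)\ \ (0\le i<A_j),\qquad s^{A_j+l}\ \ (0\le l<p),\qquad s^iD(s)\ \ (A_j\le i<A_j+B_j).
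\]
Call the $p$ monomial rows \emph{inner} and the others \emph{outer}. Do the same for the columns with $\bar s$ and $\bar D$. Modulo the inner monomials both changes are triangular, with determinants $\prod_{b\le p}(-u_b)^{\mp B_j}$. Hence $\det G$ is unchanged. Label outer rows by $x=i+\frac12-A_j$ and outer columns by $y=i'+\frac12-A_j$.

\emph{Step 2: orders in $q$.} For $m\ge0$ we have $(s,\bar s)=(z_+,z_-)$. For $m\le0$ we have $(s,\bar s)=(1/z_-,1/z_+)$ and $D(s)\bar D(\bar s)=q^{mp}D(z_+)\bar D(z_-)$. The flux-$m$ term of an outer-outer entry is therefore
\begin{align}\label{e:outer}
(-1)^{\kappa(m)}\,w^mP^{|m|}q^{\frac m2(i+i')+p\min(m,0)}\oint[dz]\,z^{-e}\,(D\phi)(z_+)\,(\bar D\bar\phi)(z_-).
\end{align}
After the substitution, $P$ has order $\frac\Delta4+\frac p2$ in $q$. We rescale $w\to q^{(k+1-p)/2-A_j}w$, which does not affect the constant term. The prefactor in \eqref{e:outer} then has order $\frac m2(A+x+y)$ for $m\ge0$, and $\frac{|m|}2(B-x-y)$ for $m\le0$.

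The Taylor coefficients of $\phi$ and $\bar\phi$ are $O(1)$, so the integral has order at least $|m||e|/2$. Moreover, $(\bar D\bar\phi)(z_-)$ is a power series in $qz_-$ with $O(1)$ coefficients. Thus at $m=0$ the integral has order at least $[-e]_+$, and at $e=0$ it equals $1+O(q)$. Altogether, \eqref{e:outer} has order at least $E_m(x,y)$.

An inner row or column gives the same expression up to a constant, with the following changes. For $m\ge0$, its label is $+\frac12$, and $D(z_+)$ (for a row) or $\bar D(z_-)$ (for a column) is replaced by the $l$-th power of its argument. For $m\le0$, its label is $-\frac12$, and $\bar D(z_-)$ (for a row) or $D(z_+)$ (for a column) is replaced by the $(p-1-l)$-th power of its argument. For a mixed inner-outer entry at $m=0$, we choose the form that keeps $\bar D$. By the monotonicity of $E_m$, all these terms have order at least $E_m$ with the inner labels set to $0$. The only exception is the $m=0$ term of an inner-inner entry, which is $O(1)$.

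\emph{Step 3: the limit.} Divide each outer row by $q^{\Pi_{row}(x)}$ and each outer column by $q^{\Pi_{col}(y)}$. Since $E_m$ grows quadratically in $m$, we may let $q\to0$ term by term. By Lemma \ref{l:ineq}, the mixed entries are $O(q^{\beta/4})$ and the inner-inner terms with $m\ne0$ are $O(q^{\beta/2})$. The limit is block diagonal.

The inner block is
\begin{gather*}
\oint[dz]\,\frac{z^{\beta+l-l'}\prod_{b'>p}(1-z/c_{b'})}{\prod_a(1-t_az)\prod_{b\le p}(1-u_b/z)}=\sum_{b\le p}r_b\,u_b^{\beta+l-l'},\\
r_b=\frac{\prod_{b'>p}(1-u_b/c_{b'})}{\prod_a(1-t_au_b)\prod_{b'\le p,\,b'\ne b}(1-u_{b'}/u_b)} .
\end{gather*}
In its determinant, two Vandermonde factors cancel $\prod_{b\neq b'}(1-u_{b'}/u_b)$. The result is $(u_1\cdots u_p)^\beta$ times the product in \eqref{e:limit}.

In the outer block, the entries with $x>0>y$ vanish by Lemma \ref{l:ineq}. Its determinant thus factorizes into a block with $x,y<0$ and a block with $x,y>0$. In the first, $0\le i,i'<A_j$. The surviving terms are those with $i'=i+\beta-Am$, and possibly those with $m=0$ and $i'>i+\beta$.

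Terms of the second kind require $\beta<A$, hence $j=d$. In that case each of the last $\beta$ rows has a single non-zero entry. After we remove these rows and the first $\beta$ columns, the matrix is triangular with diagonal $i'=i+\beta$. So terms of the second kind never contribute.

The block determinant is therefore non-zero exactly when $\{0,\dots,A_j-1\}\subset\mathbb Z/A$ is invariant under translation by $\beta$. This means $A_j=A$ or $A\mid\beta$. It is then a single term, with fluxes $\lfloor(\beta+i)/A\rfloor$ of sum $\tau\beta$. The second block is treated in the same way and has total flux $-\tau\beta$. The product is independent of $w$, and we obtain $\varepsilon$ and \eqref{e:gno}.

\emph{Step 4: sign and power.} For $j=d$, the block of size $K$ has permutation sign $(-1)^{(K-1)\beta}$ and $\prod(-1)^{\kappa(m)}=(-1)^{K\beta}$. The two blocks together give $+1$. For $j<d$, the permutation is trivial and $\sum\kappa(m_l)\equiv\sum m_l\kappa(m_l)=\beta\sum m_l=0$ modulo $2$.

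The extracted power of $q$ is $\sum_x\Pi(x,x)$. A block with $\beta\ge K$ contributes $\sum\beta(\frac12-|x|/K)=\frac12\beta K\tau(1-\tau)$. A block with $\beta<K$ has $\tau=1$ and contributes $\frac12\sum\big([\beta-|x|]_+-[|x|-K+\beta]_+\big)=0$. The total is $\frac12\beta\Delta\tau(1-\tau)$. Finally, $P^{2\tau\beta}$ supplies the factor $(T\prod_{b\le p}u_b\prod_{b>p}c_b)^{-\tau\beta}$. Together with $(u_1\cdots u_p)^\beta$, these factors make up $\mathsf y_j^\beta$.
\end{proof}

We can now read off the flavor representations. The multiplicity of an irreducible representation of $U(F)\times U(\bF)$ is the coefficient of its highest weight in
\[
I_\beta\prod_{a<a'}(1-t_{a'}/t_a)\prod_{b<b'}(1-u_{b'}/u_b).
\]
In the limit above, the factors with $b\le p<b'$ tend to $1$. For a partition $\nu$ with at most $p$ rows, consider the highest weight
\begin{align}\label{e:reps}
\Big(\nu-(\tau\beta)^F\ ;\ \ \nu+(\beta^p)-(\tau\beta)^{\bF}\Big).
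\end{align}
It has the same degree in the $c_b$ as $\mathsf y_j^\beta$, so only the term $1$ in the numerator of \eqref{e:limit} matters. By Cauchy's identity, the denominator gives the sum of Schur functions $\sum_\nu s_\nu(t)s_\nu(u_1,\dots,u_p)$. We conclude that \emph{each representation \eqref{e:reps} is absent below order $q^{\beta\delta_j}$, and has multiplicity exactly $\varepsilon$ at that order.}

These are precisely the representations obtained by dressing the bare monopole with all polynomials in the light $U(p)$ quarks that transform as $\det^{-\beta}$. The index thus reproduces the holomorphic functions of charge $\beta$ on $\mathcal C_j$.

For $j=d$ and $\beta=1$, the sector \eqref{e:gno} is $(1,0,\dots,0,-1)$. This confirms, at every rank, the identification made in \cite{Nii20}. The $\beta$-th power of that operator lies in the sector where the fluxes $\pm\beta$ are spread as evenly as possible over $A$ and $B$ colors.

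For $j<d$, the restriction $\beta\ge A$ loses no positive multiple of $L$. It also suffices to exclude roots of $Y_{j,L}$, because a function on $\mathcal C_j$ with $L\nmid\beta$ would have powers of arbitrarily large charge with the same property. In the example of Section 2 we have $L=4$ and $Y=Y_{1,4}$.

\subsection{Absence of further branches}

In the next statement $A$ and $B$ may have any signs, provided they are not both zero.

\begin{prop}\label{p:complete}
Fix $q,t_a,u_b$ with $u_b/u_{b'}\notin q^{\mathbb Z}$ for $b\ne b'$, and fix $\epsilon>0$. Up to an error $O(\epsilon^\beta)$ as $\beta\to+\infty$, $I_\beta$ is a finite sum of terms
\begin{align}\label{e:asym}
\pi(\beta)\Big(q^{\rho}\,(TU)^{-\tau}\prod_{b\in S}u_b\Big)^\beta,\qquad S\subset\{1,\dots,\bF\},\quad|S|=N-\tau\Delta .
\end{align}
Here $\pi$ is periodic and $\rho$ is rational. If $A,B>0$, then $\tau\in\{0,\frac1d,\dots,1\}$. Otherwise $\tau=0$.
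\end{prop}

\begin{proof}
Take $|w|=1$ and a large integer $\Lambda$. We split the terms of \eqref{e:series} into three groups.

\emph{(a) $|m|>\Lambda$ and $\max(l,l')>\Lambda$.} Put $n_0=|m|+l+l'$. Then $|m|(l+l')\ge\Lambda n_0/2$, so each term is bounded by $(Cq^{\Lambda/4})^{n_0}$ with $C$ independent of $\Lambda$ and $\beta$. The constraint $l-l'=e$ gives $n_0\ge(\beta-N)/(1+|A|+|B|)$. These terms sum to $O(\epsilon_\Lambda^\beta)$, where $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$.

\emph{(b) $|m|>\Lambda$ and $l,l'\le\Lambda$.} Now $\kappa(m)=\beta+O(1)$. For large $\beta$, positive $m$ requires $A>0$, negative $m$ requires $B>0$, and $|m|>\Lambda$ is automatic. Put $(K,X,Y)=(A,\,l+i,\,l'+i')$ for $m>0$, and $(K,X,Y)=(B,\,l-i',\,l'-i)$ for $m<0$. Then $|m|=(\beta+X-Y)/K$, and the explicit power of $q$ in \eqref{e:series} is
\[
\frac{|m|(X+Y)}2=\frac{X(X+\beta)}{2K}+\frac{Y(\beta-Y)}{2K}.
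\]
Row and column are linked only by the condition $Y\equiv X+\beta \pmod K$. These terms therefore form $K$ matrices of rank at most one, one for each residue class. Each term depends on $\beta$ as $(w^{\pm1}Pq^{(X+Y)/2})^{\beta/K}$ times a periodic factor.

\emph{(c) $|m|\le\Lambda$.} We shrink the $z$ contour. The poles lie at $s=u_bq^{n_1}$, $1/\bar s=u_bq^{n_2}$, with $n_1,n_2\ge0$ and $m=n_1-n_2$. Keeping those with $n_1,n_2\le\Lambda$ leaves an error $O(q^{\Lambda\beta/2})$. By \eqref{e:flip},
\begin{align}\label{e:mu2}
\mu(z,m)=(-z)^{-Am}P^m\phi(s)\,\bar\phi(\bar s)\qquad\text{for all }m\in\mathbb Z .
\end{align}
At a pole, $z=u_bq^{(n_1+n_2)/2}$ and $z^m=u_b^{n_1-n_2}q^{(n_1^2-n_2^2)/2}$. Each residue is thus a function of $(i,n_1)$ times a function of $(i',n_2)$. For each $b$ we get one matrix of rank at most one, whose terms depend on $\beta$ as $(u_bq^{(n_1+n_2)/2})^\beta$.

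All retained terms are $O(C^\beta)$ with $C$ independent of $\Lambda$. For large $\Lambda$, the discarded terms therefore change $\det G$ by $O(\epsilon^\beta)$. In a determinant, each rank-one summand is used at most once. A term of $\det G$ thus uses a set $S$ of matrices from (c), together with $A'\le[A]_+$ positive-flux and $B'\le[B]_+$ negative-flux matrices from (b), where $|S|+A'+B'=N$.

If $A,B>0$, its degree in $w$ is $\beta(A'/A-B'/B)+O(1)$. At large $\beta$, the constant term then requires $A'/A=B'/B=\tau$, so $\tau\in\frac1d\mathbb Z$. If $A\le0$ or $B\le0$, one of $A',B'$ vanishes, and the same argument forces the other to vanish. The factor $P^{2\tau\beta}$ gives \eqref{e:asym}.
\end{proof}

It follows that $\sum_{\beta\ge0}I_\beta v^\beta$ is meromorphic in $v\in\mathbb C$. Up to roots of unity and powers of $q$, every pole has the flavor weight of an anti-baryon or of a coordinate on one of the $\mathcal C_j$.

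For $\beta\to-\infty$ we substitute $(z,m)\to(1/z,-m)$. This exchanges $t$ with $u$ and sends $(A,B)$ to $(-B,-A)$. Since $-A<0$, only baryon poles occur. The index therefore shows no Coulomb branch outside the list \eqref{e:branches}.

\section{$SU(N)_k$ Seiberg duality}

\subsection{$SU(N)_k$ with $F-\bF>2k$}

For $F>N$, the magnetic theory is $SU(\tN)_{-k}$ with $\tN=F-N$. It has $(F,\bF)$ dual quarks $\mathsf q,\tilde{\mathsf q}$ and the superpotential $M\mathsf q\tilde{\mathsf q}$ \cite{AF,Nii20}. We do not rederive the index identity in this range, but we check how the new branches are mapped.

The levels $A$ and $B$ are exchanged, so $d$ is unchanged. The magnetic branch $\tilde{\mathcal C}_{d-j}$ has $\tau'=1-\tau$ and $p'=\tN-\tau'\Delta=\bF-p$. The conditions $0\le p\le\bF$ and $0\le p'\le\bF$ coincide, which suggests the map
\begin{align}
\mathcal C_j\ \longleftrightarrow\ \tilde{\mathcal C}_{d-j},\qquad j=0,\dots,d .
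\end{align}
The end points are the exchanges of monopoles with anti-baryons found in \cite{AF,Nii20}. At $k=0$ this is the map of \cite{Nii18}. It passes three checks.

First, $\tilde{\mathsf q}$ has rank $p'$, so the $F$-terms set $\mathsf q=0$ and leave $Fp$ components of $M$. The dimension is $pp'+Fp+1$, in agreement with \eqref{e:dim}.

Second, the pure CS factors are $SU(A-A_j)_{-A}$ and $SU(B-B_j)_B$. Their ranks and levels are the level-rank complements of the electric ones.

Third, the dual fugacities are $\tilde t_a=T^{1/\tN}/t_a$ and $\tilde u_b=qT^{-1/\tN}/u_b$, so $\tilde T\tilde U=q^{\bF}T^{\Delta/\tN}/(TU)$. Using $\tN=p'+\tau'\Delta$, the magnetic counterpart of \eqref{e:yj} is
\begin{align}
q^{\tau'p+\frac12\tau\tau'\Delta}\,(\tilde T\tilde U)^{-\tau'}\,\tilde u_{p+1}\cdots\tilde u_{\bF}=q^{\tau p'+\frac12\tau\tau'\Delta}\,(TU)^{-\tau}u_1\cdots u_p=\mathsf y_j .
\end{align}
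All flavor and R-charges therefore agree.

\subsection{$SU(N)_k$ with $F-\bF<2k$}

In this subsection and the next, $k>0$ and $B\le0$. Put
\begin{align}
n=k+\tfrac12(F+\bF)=F-B,\qquad \tN=n-N\ge0 .
\end{align}
Then $n\ge F$ and $n>\bF$. We take $q^{1/2}<t_a,u_b<1$; other values follow by analytic continuation.

Let $\tilde\mu$ be the weight \eqref{e:mu} with $(k,t_a,u_b)$ replaced by $(-k,\,q^{1/2}/t_a,\,q^{1/2}/u_b)$. Define the $U(\tN)_{-k}$ average and the meson index by
\begin{align}
\langle\mathcal O\rangle=\frac1{\tN!}\sum_{m\in\mathbb Z^{\tN}}\oint\prod_{l=1}^{\tN}[d\tilde z_l]\,\tilde\mu(\tilde z_l,m_l)\ Z_{vec}\,\mathcal O,\qquad I_M=\prod_{a,b}\cT(t_au_b,0).
\end{align}
We write $Z=\prod_l\tilde z_l$ and $\fm=\sum_lm_l$.

\begin{prop}\label{p:min}
For $F-\bF<2k$, the following identity holds in each sector of fixed baryon number:
\begin{align}\label{e:min}
I=I_M\,\big\langle(-Z)^{-\fm}\,(T/U)^{\fm/2}\big\rangle .
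\end{align}
\end{prop}

The factor $(-Z)^{-\fm}$ shifts the abelian level by $\tN$, and $(T/U)^{\fm/2}$ mixes the topological symmetry into baryon number. The right side is thus the index of the $U(\tN)_{-k,\,\tN-k}$ dual of \cite{ARSW,AF}.

The proof shows that the two indices are complementary minors of mutually inverse $n\times n$ matrices. We include $B=0$ in the preparations, for use in the next subsection.

Put $\tilde s=1/\bar s=q^{-m}s$. For $f=\sum f_rs^r$ holomorphic on an annulus and $g=\sum g_rs^r$ holomorphic on $\mathbb C^*$, define
\begin{align}
\Gamma(f,g)_{ii'}=\sum_{m\in\mathbb Z}W^m\oint[ds]\,z^{-nm}\,s^i\,\tilde s^{-i'}f(s)\,g(\tilde s),\qquad 0\le i,i'<n .
\end{align}
A monomial $s^X\tilde s^{-Y}$ contributes only for $X-Y=nm$. It then gives $\omega(X)/\omega(Y)$, where $\omega(X)=W^{X/n}q^{X^2/2n}$. Hence, with $c\in\mathbb Z/n$,
\begin{align}\label{e:LR}
\Gamma(f,g)=\mathsf L(f)\,\mathsf R(g),\qquad \mathsf L(f)_{ic}=\sum_{X\equiv c}f_{X-i}\,\omega(X),\qquad \mathsf R(g)_{ci'}=\sum_{Y\equiv c}\frac{g_{i'-Y}}{\omega(Y)},
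\end{align}
whenever the series for $\mathsf R$ converge absolutely. The matrix $\mathsf L(f)$ is always entire in $\log W$.

Let $\alpha$ and $\gamma$ be lists of $n$ numbers, shorter lists being padded with zeros, and put
\begin{align}
\Theta_{\alpha,\gamma}(s)=\prod_r(\alpha_rs)_\infty\,(\gamma_r/s)_\infty .
\end{align}
We always assume that at least one list contains a zero. By Euler's expansion of $(y)_\infty$, the $r$-th Laurent coefficient of $\Theta_{\alpha,\gamma}$ is $O(C^{|r|}q^{r^2/2n'})$. Here $n'$ is the number of non-zero entries of $\alpha$ for $r>0$, and of $\gamma$ for $r<0$. So $\mathsf R(\Theta_{\alpha,\gamma})$ converges for all $W\neq0$ if both lists contain a zero. It converges for small $|W|$ if only $\gamma$ does, and for large $|W|$ if only $\alpha$ does. Multiplying $\Theta$ by a monomial does not change these statements.

\begin{lem}\label{l:tri}
Let $f=s^\beta/\Theta_{\alpha,\gamma}$ on the annulus $\max|\gamma_r|<|s|<1/\max|\alpha_r|$, assumed non-empty. Put
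\[
\rho_+=(-1)^nq^{\beta-n/2}\,W\prod_r\alpha_r,\qquad \rho_-=(-1)^nq^{-\beta-n/2}\,W^{-1}\prod_r\gamma_r .
\]
\begin{itemize}
\item[(a)] $\Gamma(f,s^{-\beta}\Theta_{\alpha,q\gamma})$ is lower triangular, with diagonal entries $(1-q^i\rho_+)^{-1}$.
\item[(b)] $\Gamma(f,s^{-\beta}\Theta_{q\alpha,\gamma})$ is upper triangular, with diagonal entries $(1-q^{-i}\rho_-)^{-1}$.
\item[(c)] $\displaystyle\frac{\det\mathsf L(f)}{\det\mathsf L(1)}=\Big((-1)^{n-1}Wq^{(n-1+\beta)/2}\Big)^\beta\ \frac{(q^n\rho_+)_\infty\,(q\rho_-)_\infty}{\prod_{r,r'}(\alpha_r\gamma_{r'})_\infty}$.
\end{itemize}
Parts (a) and (b) hold where $\mathsf R$ converges, and (c) holds for all $W\ne0$.
\end{lem}

\begin{proof}
The factor $s^\beta\tilde s^{-\beta}$ only replaces $W$ by $q^\beta W$. Write $(y)_r=(y)_\infty/(q^ry)_\infty$ for any integer $r$. For $\eta,\eta'\in\{0,1\}$,
\[
\frac{\Theta_{q^\eta\alpha,\,q^{\eta'}\gamma}(\tilde s)}{\Theta_{\alpha,\gamma}(s)}=\prod_r(q^{\eta-m}\alpha_rs)_{m-\eta}\ (q^{\eta'+m}\gamma_r/s)_{-m-\eta'} .
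\]
If $m\ge\eta$, the integrand has no finite pole outside the contour and is $O(s^{i-i'-n\eta})$ at infinity. For $\eta=1$ the integral vanishes, because $|i-i'|<n$. For $\eta=0$ it vanishes when $i<i'$, and for $i=i'$ the leading coefficient gives the term $(q^i\rho_+)^m$.

If $m\le-\eta'$, the integrand has no non-zero pole inside the contour and is $O(s^{i-i'+n\eta'})$ at zero. For $\eta'=1$ the integral vanishes. For $\eta'=0$ it vanishes when $i>i'$, and for $i=i'$ it gives $(q^{-i}\rho_-)^{|m|}$. Summing the geometric series proves (a) and (b).

For $\eta=\eta'=1$, only $m=0$ remains. This is the Toeplitz matrix of $\prod_r(1-\alpha_rs)^{-1}(1-\gamma_r/s)^{-1}$. Its determinant is a Haar integral over $U(n)$, which equals $\prod(1-\alpha_r\gamma_{r'})^{-1}$ by Cauchy's identity and Schur orthogonality.

Write $\ell(\alpha,\gamma)=\det\mathsf L(f)$ and $\mathsf r=\det\mathsf R(s^{-\beta}\Theta_{q\alpha,q\gamma})$. From \eqref{e:LR} and the three evaluations above,
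\begin{gather*}
\ell(\alpha,\gamma)\,\mathsf r=\prod_{r,r'}(1-\alpha_r\gamma_{r'})^{-1},\qquad
\ell(q\alpha,\gamma)\,\mathsf r=\frac1{(q^n\rho_+)_n},\qquad \ell(\alpha,q\gamma)\,\mathsf r=\frac1{(q\rho_-)_n}.
\end{gather*}
Eliminating $\mathsf r$ gives two recursions for $\ell$, which hold for all $W$ by analyticity. Iterate the first to $\alpha=0$, and then the second to $\gamma=0$. This produces the last factor in (c). Finally, $\ell(0,0)=\det \mathsf L(s^\beta)$ is the determinant of a cyclically shifted diagonal matrix. Its ratio to $\det\mathsf L(1)$ is $(-1)^{(n-1)\beta}\prod_{i=0}^{n-1}\omega(i+\beta)/\omega(i)$, which is the first factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:min}]
Apply \eqref{e:flip} to the anti-quarks in \eqref{e:mu2}, and to the dual quarks $\mathsf q$ in its magnetic counterpart. With $\tilde z=q^{1/2}/z$, we obtain
\begin{align}
\mu(z,m)&=(-z)^{-nm}\big(q^{\Delta/2}U/T\big)^{m/2}\ \frac{\Theta_{q/u,\,q/t}(\tilde s)}{\Theta_{t,\,u}(s)},\\
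\tilde\mu(\tilde z,m)&=(-z)^{-nm}\big(q^{n}U/T\big)^{m/2}\ \frac{\Theta_{t,\,qu}(\tilde s)}{\Theta_{1/u,\,q/t}(s)} .
\end{align}
We therefore set
\begin{gather*}
f_{ele}=s^\beta/\Theta_{t,u},\quad g_{ele}=\Theta_{q/u,q/t},\qquad f_{mag}=1/\Theta_{1/u,q/t},\quad g_{mag}=s^{-\beta}\Theta_{t,qu},\\
v=(-1)^nq^{(\beta+N-1)/2}\,W .
\end{gather*}
By \eqref{e:mu}, the contours $|z|=1$ and $|\tilde z|=1$ can be moved to $|s|=1$ and $|s|=q^{1/2}$ without crossing poles.

Let $\det_<$ denote the minor with $i,i'<N$, and $\det_\ge$ the minor with $i,i'\ge N$. Then $\det_<\Gamma(f_{ele},g_{ele})=\det G$, with $w=vq^{-(N-1)/2-\Delta/4}(T/U)^{1/2}$. On the magnetic side, Andr\'eief's identity and \eqref{e:vdm} give
\begin{align}\label{e:magminor}
{\det}_\ge\Gamma(f_{mag},g_{mag})=q^{-\tN\beta/2}\,\big\langle Z^\beta v^{\fm}(T/U)^{\fm/2}\big\rangle .
\end{align}

Put $\mathsf K=\mathsf L(f_{ele})\mathsf L(f_{mag})^{-1}$. By \eqref{e:LR},
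\[
\Gamma(f_{ele},g_{ele})=\mathsf K\,\Gamma(f_{mag},g_{ele}),\qquad \Gamma(f_{mag},g_{mag})=\mathsf K^{-1}\,\Gamma(f_{ele},g_{mag}).
\]
By Lemma \ref{l:tri}, the two mixed matrices are upper and lower triangular, respectively. From now on $\rho_+$ refers to $f_{ele}$ and $\rho_-$ to $f_{mag}$; the other two parameters vanish because $\bF<n$. Taking minors gives
\begin{align}\label{e:minors}
{\det}_<\Gamma(f_{ele},g_{ele})&=\frac{{\det}_<\mathsf K}{\prod_{i=0}^{N-1}(1-q^{-i}\rho_-)},\nonumber\\
{\det}_\ge\Gamma(f_{mag},g_{mag})&=\frac{{\det}_\ge\mathsf K^{-1}}{\prod_{i=N}^{n-1}(1-q^i\rho_+)} .
\end{align}
Jacobi's identity states that $\det_<\mathsf K=\det\mathsf K\cdot\det_\ge\mathsf K^{-1}$. Lemma \ref{l:tri}(c) gives
\[
\det\mathsf K=(-vq^{\tN/2})^\beta\,I_M\,\frac{(q^n\rho_+)_\infty}{(q\rho_-)_\infty}.
\]
Combining these with \eqref{e:magminor}, we find
\begin{align}\label{e:UN}
\det G=I_M\,\frac{(q^N\rho_+)_\infty}{(q^{1-N}\rho_-)_\infty}\,\big\langle(-Z)^\beta\,v^{\beta+\fm}\,(T/U)^{\fm/2}\big\rangle .
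\end{align}
For $B<0$ we have $F<n$, so $\rho_\pm=0$ and every series converges for all $W\ne0$. The constant term in $v$ sets $\fm=-\beta$. This is the sector of \eqref{e:min} with charge $\beta$.
\end{proof}

Equation \eqref{e:UN} is also the index identity for the $U(N)_k$ dualities of \cite{GK,BCC}, with arbitrary background flux $\beta$ for the topological symmetry.

\subsection{$SU(N)_k$ with $k=\frac12(F-\bF)$}

Now $n=F$ and $\tN=F-N$.

\begin{prop}\label{p:marg}
For $k=\frac12(F-\bF)>0$, put $\mathsf b=Tq^{-\tN/2}/Z$. With $\cT$ expanded as a Laurent series around $\mathsf b=0$, the following identity holds in each sector of fixed baryon number:
\begin{align}\label{e:marg}
I=I_M\,\big\langle(-Z)^{-\fm}\,(T/U)^{\fm/2}\ \cT(\mathsf b,-\fm)\big\rangle .
\end{align}
\end{prop}

\begin{proof}
Put $\zeta=q^{(\tN+1)/2}/(vT)$. Then $q^N\rho_+=q^{1+\beta/2}/\zeta$ and $q^{1-N}\rho_-=q^{\beta/2}\zeta$. The ratio in \eqref{e:UN} is thus $\cT(\zeta,\beta)$.

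We first check that \eqref{e:UN} still holds. The first line of \eqref{e:minors} was derived for small $|\zeta|$, and the second for large $|\zeta|$. Their right sides are meromorphic in $\log\zeta$. By \eqref{e:series}, the flux-$m$ terms of the electric entries with $i,i'<N$ are $O(|\zeta|^{|m|})$ as $m\to-\infty$. Those of the magnetic entries with $i,i'\ge N$ are $O(|q/\zeta|^m)$ as $m\to+\infty$. In the opposite directions both decay at a Gaussian rate. The two lines of \eqref{e:minors} therefore extend to $0<|\zeta|<1$ and to $|\zeta|>q$. Hence \eqref{e:UN} holds on the annulus $q<|\zeta|<1$.

We take the constant term on this annulus. Euler's expansions give
\[
[\zeta^e]\,\cT(\zeta,m)=\sum_{\substack{l,l'\ge0\\ l-l'=e}}\frac{(-1)^{l'}q^{\,l'(l'+1)/2+m(l+l')/2}}{(q)_l\,(q)_{l'}} .
\]
For $e=\beta+\fm$, exchanging $l$ and $l'$ yields the mirror identity of \cite{DGG},
\[
[\zeta^e]\,\cT(\zeta,\beta)=(-q^{1/2})^{-e}\ [\mathsf b^{-e}]\,\cT(\mathsf b,-\fm).
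\]
Since $Zv=q^{1/2}/(\mathsf b\,\zeta)$, the constant term of \eqref{e:UN} is
\[
I_\beta=I_M\,\Big\langle(-Z)^{-\fm}(T/U)^{\fm/2}\ \mathsf b^{-e}\,[\mathsf b^{-e}]\,\cT(\mathsf b,-\fm)\Big\rangle .
\]
As $\beta$ runs over $\mathbb Z$, every Laurent term of $\cT(\mathsf b,-\fm)$ appears exactly once.
\end{proof}

The last step is the index analogue of the local mirror transformation used on $S^3$ in \cite{AmF}.

To identify the right side of \eqref{e:marg}, we write its insertion as
\begin{align}
\Big[(-q^{1/2}/\mathsf b)^{-\fm/2}\,\cT(\mathsf b,-\fm)\Big]\cdot(-Z)^{-\fm/2}\cdot\Big(q^{(\tN+1)/4}\,U^{-1/2}\Big)^{\fm}.
\end{align}
The first factor is a chiral multiplet in the representation $\det^{-1}$, with $U(1)_Q$ charge $F$ and R-charge $N-F$. The second shifts the abelian level to $-k+\frac12(F-N)$. The third mixes the topological symmetry into $U(1)_{\tilde Q}$ with coefficient $-\bF/2$, and into $U(1)_R$ with coefficient $\frac12(F-N+1)$. These are exactly the electron, the level and the mixing coefficients of the $U(F-N)_{-k,\,-k+\frac12(F-N)}$ theory proposed in \cite[Section 7.3]{Nii20}.

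\section{Summary}

For $2|k|<F-\bF$, the Coulomb branches of the $SU(N)_k$ theory are the $\mathcal C_j$ listed in \eqref{e:branches}. The last one, $\mathcal C_d$, is the branch of \cite{Nii20}, and its monopoles occur at every positive anti-baryon number $\beta$. The others are new for $k\ne0$, and their monopoles require $\beta$ to be a multiple of $\mathrm{lcm}(A,B)$. We derived these towers, with their multiplicities and GNO charges, from the index at arbitrary rank, and showed that the index has no tower of any other type. Under duality, $\mathcal C_j$ matches $\tilde{\mathcal C}_{d-j}$.

For $2|k|\ge F-\bF$ and $k\neq0$, we proved the equality of the electric and magnetic indices. At the boundary of this range, the calculation produces the extra electron of \cite{Nii20} with all its charges.

Propositions \ref{p:tower}--\ref{p:marg} are exact statements about the localization formula. Their interpretation in terms of vacua uses the semi-classical analysis of Section 3 and the usual relation between operator towers and flat directions. They do not by themselves prove the infrared dualities. We have also not determined the chiral ring relations between monopoles on different branches, which would describe how the branches meet.

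\end{document}
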